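\documentclass[oneside,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}

\begin{document}

\title[A short proof of the generalized Kolitsch identities]
{$N$-colored generalized Frobenius partitions: A short proof of the
generalized Kolitsch identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(N,6)=1$, let $c\phi_N(n)$ count the $N$-colored generalized Frobenius
partitions of $n$, and let $P(n)$ be the partition function. We give a short
proof that
$$
c\phi_N(n)=\sum_{d\mid (N,n)}\frac Nd\,
P\left(\frac{N}{d^2}n-\frac{N^2-d^2}{24d^2}\right)+b(n),
$$
where $(q;q)_\infty^N\sum_{n\geq1}b(n)q^n$ is a cusp form of weight $(N-1)/2$
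and level $N$, which is zero exactly when $N\leq 11$. For squarefree $N$ this is
a theorem of Aygin and Nguyen. The proof is a direct comparison at the cusps by
Poisson summation. It uses no Eisenstein series, and $N$ need not be squarefree.
\end{abstract}

\maketitle

\section{Introduction}

We write $\nn$ and $\nn_0$ for the positive and the non-negative integers, and
$\hh$ for the upper half plane. We put $e(x)=e^{2\pi i x}$ and, for $z\in\hh$,
\[
q=e(z),\qquad (q;q)_\infty=\prod_{n\geq1}(1-q^n),\qquad
\eta(z)=q^{1/24}(q;q)_\infty .
\]

The number $c\phi_N(n)$ of $N$-colored generalized Frobenius partitions of $n$
first appeared in Andrews' memoir of 1984. Its generating function involves the
theta series
\[
f_{\theta_{N-1}}(z):=\sum_{x\in\zz^{N-1}}q^{\theta_{N-1}(x)},\qquad
\theta_{N-1}(x):=\sum_{1\leq i\leq j\leq N-1}x_ix_j .
\]
Namely, \cite[Theorem 5.2]{andrews} states that
\begin{equation}\label{eq:andrews}
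\sum_{n\geq0}c\phi_N(n)q^n=\frac{f_{\theta_{N-1}}(z)}{(q;q)_\infty^N}.
\end{equation}

Let $P$ be the ordinary partition function, with $P(x)=0$ for $x\notin\nn_0$.
Then $c\phi_1=P$. Kolitsch \cite{kol1,kol2} found that $P$ also determines
$c\phi_N$ in three further cases.

\begin{theorem}[Kolitsch]\label{kolth}
If $p\in\{5,7,11\}$ and $n\in\nn_0$, then
\begin{equation}\label{eq:kol}
c\phi_p(n)=p\,P\left(pn-\frac{p^2-1}{24}\right)+P(n/p).
\end{equation}
\end{theorem}

Larger primes require a correction term. Chan, Wang and Yang \cite{cwy}
identified it for $p=13$.

\begin{theorem}[Chan--Wang--Yang]
Define $a(n)$ by $\sum a(n)q^n=q(q^{13};q^{13})_\infty/(q;q)^2_\infty$. Then
\[
c\phi_{13}(n)=13P(13n-7)+P(n/13)+26a(n)\qquad(n\in\nn_0).
\]
\end{theorem}

For $p\geq17$ they expressed the correction through a modular function on
$\Gamma_0(p)$ and described that function at the two cusps
\cite[Theorem 4.1]{cwy}. Aygin and Nguyen \cite[Theorem 1.3]{an} then found the
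form that \eqref{eq:kol} takes for every squarefree $N$ coprime to $6$.
\emph{Our purpose} is to give a simpler proof of their theorem. The proof has no
use for the squarefree hypothesis, so we state the result without it.

For odd $a\in\nn$ let $\chi_a$ be the Kronecker symbol
$\bigl(\frac{(-1)^{(a-1)/2}a}{\cdot}\bigr)$. As usual, $M_k(\Gamma_0(N),\chi)$
and $S_k(\Gamma_0(N),\chi)$ are the spaces of modular forms and of cusp forms of
weight $k$ and character $\chi$ on $\Gamma_0(N)$.

\begin{theorem}[Main Theorem]\label{mainth}
Let $N\in\nn$ be coprime to $6$, and define $b(n)$ for $n\in\nn_0$ by
\begin{equation}\label{eq:main}
c\phi_N(n)=\sum_{d\mid (N,n)}\frac Nd\,
P\left(\frac{N}{d^2}n-\frac{N^2-d^2}{24d^2}\right)+b(n).
\end{equation}
\begin{itemize}
\item[i)] We have $b(0)=0$, and
\[
C(z):=(q;q)_\infty^N\sum_{n\geq1}b(n)q^n
\quad\text{belongs to}\quad S_{(N-1)/2}(\Gamma_0(N),\chi_N).
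\]
\item[ii)] The form $C$ is zero precisely when $N\in\{1,5,7,11\}$.
\item[iii)] For every other $N$, infinitely many of the $b(n)$ are nonzero.
\end{itemize}
\end{theorem}

For squarefree $N$ the sum in \eqref{eq:main} may be taken over all $d\mid N$.
Indeed, with $m=N/d$ the argument of $P$ is $mn/d-(m^2-1)/24$. Since
$24\mid m^2-1$ and $(m,d)=1$, this is an integer only if $d\mid n$. Thus
Theorem \ref{mainth} contains all three parts of \cite[Theorem 1.3]{an}. (The
trivial case $N=1$, in which $b=0$, is left out of the list of exceptions
there.) We do not revisit the asymptotic formula given as an application
in \cite{an}.

The proof in \cite{an} passes through Eisenstein series. It finds the constant
terms of $f_{\theta_{N-1}}$ by a recursive evaluation of Gauss sums in $N-1$
variables, and those of certain eta quotients from the multiplier system of
$\eta$. A projection formula turns these numbers into explicit Eisenstein
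series, on which the action of the operators $U(m)$ is then computed.

We replace these steps with one comparison. After multiplication by
$(q;q)_\infty^N$, the generating function of the sum in \eqref{eq:main} is
\begin{equation}\label{eq:G}
G(z):=\sum_{dm=N}\ \sum_{j\bmod m}T_{d,j}(z),\qquad
T_{d,j}(z):=\frac{\eta^N(z)}{\eta\bigl((dz-24j)/m\bigr)} .
\end{equation}
At a cusp with denominator $c\mid N$, all terms but one decay exponentially. In
the surviving term the denominator is a value of $\eta$ on the imaginary axis,
while the numerator contributes the $N$-th power of a Gauss sum $g$ in one
variable. The same power $g^N$ arises from $f_{\theta_{N-1}}$, because
$2\theta_{N-1}$ is a sum of $N$ squares restricted to a hyperplane. So the
constant terms of $f_{\theta_{N-1}}$ and $G$ agree, whatever the value of $g$.
The error terms in this comparison also yield Theorem \ref{kolth}, which we
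therefore do not assume.

Several ingredients have earlier sources. The main term for composite squarefree
$N$, the use of constant terms to obtain i), and the use of $b(1)$ in ii) are
due to \cite{an}. For prime $N$ the closest work is the study of the correction
term at the cusps in \cite{cwy}. Sums of $1/\eta((z+24j)/p)$ are a classical
tool for Ramanujan's partition identities, see \cite{rademacher}, and it is
equally classical to expand a theta series at a rational point by Poisson
summation. The shape of \eqref{eq:G} was suggested by the index-raising Hecke
operators on Jacobi forms \cite[(1.12)]{gn}, although no Jacobi forms are used
below.

Section \ref{sec:prelim} lists the textbook facts that we need. Sections
\ref{sec:theta} and \ref{sec:eta} describe $f_{\theta_{N-1}}$ and the functions
$T_{d,j}$ near the cusps. Section \ref{sec:main} connects $G$ with the partition
function and proves Theorem \ref{mainth}.

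\section{Notation and preliminaries}\label{sec:prelim}

From now on $N\geq5$ is coprime to $6$, and we abbreviate
\[
k:=(N-1)/2,\qquad f:=f_{\theta_{N-1}}.
\]
Limits and $O$-estimates in $t$ refer to $t\to0^+$, with all other parameters
fixed. We use the following standard facts about modular forms.

\begin{itemize}
\item[(A)] We have $f\in M_k(\Gamma_0(N),\chi_N)$. This is the classical
modularity of theta series \cite[Corollary 4.9.5]{miyake}; see also
\cite[Theorem 2.1]{cwy}.

\item[(B)] If $a\in\nn$ is coprime to $6$, then $\eta^a(z)/\eta(az)$ and
$\eta^a(az)/\eta(z)$ lie in $M_{(a-1)/2}(\Gamma_0(a),\chi_a)$. This is the usual
criterion for eta quotients \cite[Theorems 1.64 and 1.65]{ono}. Its congruence
conditions reduce to $24\mid a^2-1$, and the orders at a cusp with denominator
$c\mid a$ are $a^2-c^2$ and $c^2-1$ respectively, up to positive factors.

\item[(C)] If $F=\sum a_nq^n\in M_\kappa(\Gamma_0(m),\chi)$ and $d\in\nn$, then
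$F(dz)\in M_\kappa(\Gamma_0(dm),\chi)$ and
\[
F|U(m):=\sum_{n\geq0}a_{mn}q^n
=\frac1m\sum_{j\bmod m}F\Bigl(\frac{z+j}{m}\Bigr)
\in M_\kappa(\Gamma_0(m),\chi),
\]
see \cite[Proposition 2.22]{ono}.
\end{itemize}

Each cusp of $\Gamma_0(N)$, including $\infty$, is equivalent to a reduced
fraction $a/c$ with $c$ a positive divisor of $N$. Since $(c,24)=1$, we can add
an integer to $a/c$ so that $24\mid a$. A matrix
$\bigl(\begin{smallmatrix}a&*\\c&v\end{smallmatrix}\bigr)\in SL_2(\zz)$ sends
$-v/c+i/(c^2t)$ to $a/c+it$, so the constant term at $a/c$ of a form
$F\in M_k(\Gamma_0(N),\chi_N)$ is $\lim(-ict)^kF(a/c+it)$. Hence $F$ is a cusp
form provided that
\begin{equation}\label{eq:crit}
\lim_{t\to0^+}t^kF(24h/c+it)=0\qquad\text{whenever $c\mid N$ and $(h,c)=1$.}
\end{equation}

We compute such limits by Poisson summation. Let $\Lambda$ be a lattice in an
$r$-dimensional Euclidean space, with covolume $V$ and dual lattice $\Lambda^*$.
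For every $u$ in that space,
\begin{equation}\label{eq:poisson}
t^{r/2}\sum_{x\in u+\Lambda}e^{-\pi t|x|^2}
=\frac1V\sum_{y\in\Lambda^*}e(u\cdot y)\,e^{-\pi|y|^2/t}.
\end{equation}
In particular, the left side tends to $1/V$.

Finally, let $c\in\nn$ be odd, let $(a,c)=1$, and let $\overline{4a}$ be an
inverse of $4a$ modulo $c$. Completing the square gives, for $\ell\in\zz$,
\begin{equation}\label{eq:square}
\sum_{x\bmod c}e\Bigl(\frac{ax^2+\ell x}{c}\Bigr)
=\omega^{\ell^2}\sum_{x\bmod c}e\Bigl(\frac{ax^2}{c}\Bigr),
\qquad \omega=e\bigl(-\overline{4a}/c\bigr).
\end{equation}
All that matters about $\omega$ is that $\omega^c=1$. We also recall from
\cite[Section 1.5]{bew} that
\begin{equation}\label{eq:twist}
\sum_{x\bmod c}e\Bigl(\frac{ax^2}{c}\Bigr)
=\Bigl(\frac ac\Bigr)\sum_{x\bmod c}e\Bigl(\frac{x^2}{c}\Bigr)\neq0,
\end{equation}
where $(\frac ac)$ is the Jacobi symbol. For $c\in\nn$ and $h\in\zz$ with
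$(c,6h)=1$ we set
\[
g=g(h,c):=\frac1c\sum_{x\bmod c}e\Bigl(\frac{12hx^2}{c}\Bigr).
\]
Thus $g\neq0$, and $g(0,1)=1$.

\section{Gauss sums and constant terms of $f_{\theta_{N-1}}(z)$}\label{sec:theta}

In this section we express the constant terms of $f$ through $g$. The error
term in \eqref{eq:f0} is needed only for part ii) of Theorem \ref{mainth}.

\begin{proposition}\label{prop:theta}
If $c\mid N$ and $(h,c)=1$, then
\[
\lim_{t\to0^+}t^kf(24h/c+it)=\frac{c\,g^N}{\sqrt N}.
\]
At the cusp $0$ we have, more precisely,
\begin{equation}\label{eq:f0}
t^kf(it)=\frac1{\sqrt N}+O\bigl(e^{-2\pi k/(Nt)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The lattice $L=\{x\in\zz^N: x_1+\dots+x_N=0\}$ has rank $2k$ and covolume
$\sqrt N$, and $|x|^2=2\theta_{N-1}(x_1,\dots,x_{N-1})$ for $x\in L$. Therefore
\[
f(24h/c+it)=\sum_{x\in L}e\bigl(12h|x|^2/c\bigr)\,e^{-\pi t|x|^2}.
\]
The first factor is constant on the cosets of $cL$. These cosets correspond to
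the vectors in $(\zz/c\zz)^N$ with coordinate sum $0$. We apply
\eqref{eq:poisson} to each coset and detect the condition on the sum with
additive characters:
\begin{align*}
\lim_{t\to0^+}t^kf(24h/c+it)
&=\frac{1}{c^{N-1}\sqrt N}
\sum_{\substack{x\in(\zz/c\zz)^N\\ x_1+\dots+x_N=0}}
e\Bigl(\frac{12h(x_1^2+\dots+x_N^2)}{c}\Bigr)\\
&=\frac1{\sqrt N}\sum_{\ell\bmod c}
\Biggl(\frac1c\sum_{x\bmod c}e\Bigl(\frac{12hx^2+\ell x}{c}\Bigr)\Biggr)^{N}.
\end{align*}
By \eqref{eq:square} the quantity in the large brackets is $g$ times a $c$-th
root of unity. As $c\mid N$, each of the $c$ summands equals $g^N$. This proves
the first claim.

The dual lattice $L^*$ is the orthogonal projection of $\zz^N$ onto the span of
$L$. The projection of $x\in\zz^N$ has squared length
$\frac1N\sum_{i<j}(x_i-x_j)^2$. If this is nonzero, then at least $N-1$ pairs of
coordinates differ, so it is at least $2k/N$. Now \eqref{eq:f0} follows from
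\eqref{eq:poisson} with $\Lambda=L$ and $u=0$.
\end{proof}

\section{Constant terms of $\eta^N(z)/\eta((dz-24j)/m)$}\label{sec:eta}

We first show that the same number $g$ governs $\eta$ near $24h/c$.

\begin{lemma}\label{lem:eta}
Let $c\in\nn$ and $h\in\zz$ with $(c,6h)=1$. There is a $c$-th root of unity
$\omega$ such that
\[
\eta(24h/c+it)=\omega g\,t^{-1/2}e^{-\pi/(12c^2t)}
\Bigl(1+O\bigl(e^{-2\pi/(c^2t)}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi=(\frac{12}{\cdot})$ be the character modulo $12$ with $\psi(\pm1)=1$
and $\psi(\pm5)=-1$. Euler's pentagonal number theorem reads
$\eta(z)=\frac12\sum_{n\in\zz}\psi(n)q^{n^2/24}$. Applying \eqref{eq:poisson} to
the cosets of $12c\zz$, with $t/12$ in place of $t$, we get
\[
\eta(24h/c+it)=\frac1{2c\sqrt{12t}}\sum_{\ell\in\zz}S(\ell)\,
e^{-\pi\ell^2/(12c^2t)},\qquad
S(\ell)=\sum_{n\bmod 12c}\psi(n)\,e\Bigl(\frac{hn^2}{c}+\frac{\ell n}{12c}\Bigr).
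\]
The substitution $n=cy+12x$ gives
\[
S(\ell)=\psi(c)\sum_{y\bmod12}\psi(y)\,e\Bigl(\frac{\ell y}{12}\Bigr)
\sum_{x\bmod c}e\Bigl(\frac{144hx^2+\ell x}{c}\Bigr).
\]
The sum over $y$ is $\sqrt{12}\,\psi(\ell)$. By \eqref{eq:square} and
\eqref{eq:twist}, the sum over $x$ is $\omega^{\ell^2}\psi(c)\,cg$ with
$\omega^c=1$. Hence
\[
\eta(24h/c+it)=g\,t^{-1/2}\sum_{\ell\geq1}\psi(\ell)\,\omega^{\ell^2}
e^{-\pi\ell^2/(12c^2t)}.
\]
The lemma follows, since the first nonzero term after $\ell=1$ has $\ell=5$.
\end{proof}

We now turn to the terms of \eqref{eq:G}. Note that $T_{d,j}$ depends only on
$j$ modulo $m=N/d$, because $\eta(z+24)=\eta(z)$.

\begin{proposition}\label{prop:T}
Let $c\mid N$, $(h,c)=1$ and $z=24h/c+it$. Let $N=dm$ and $j\in\zz$.
\begin{itemize}
\item[(a)] If $d=c$ and $j\equiv h\pmod m$, then
\[
t^kT_{d,j}(z)=\frac{c\,g^N}{\sqrt N}+O\bigl(e^{-2\pi/(c^2t)}\bigr).
\]
\item[(b)] Otherwise there is a positive divisor $\delta<N$ of $N$ such that
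\[
t^kT_{d,j}(z)=O\bigl(e^{-\pi(N^2-\delta^2)/(12c^2Nt)}\bigr).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $c\mid N$, the root of unity in Lemma \ref{lem:eta} disappears in the
$N$-th power:
\begin{equation}\label{eq:num}
t^k\eta^N(z)=g^N\,t^{-1/2}e^{-\pi N/(12c^2t)}
\Bigl(1+O\bigl(e^{-2\pi/(c^2t)}\bigr)\Bigr).
\end{equation}
The denominator of $T_{d,j}(z)$ is $\eta(w)$, where
\[
w=\frac{dz-24j}{m}=\frac{24(dh-cj)}{cm}+\frac{idt}{m}.
\]

(a) We may take $j=h$, and then $w=ic^2t/N$. Lemma \ref{lem:eta} at the point
$0$ gives
\[
\eta(w)=\frac{\sqrt N}{c}\,t^{-1/2}e^{-\pi N/(12c^2t)}
\Bigl(1+O\bigl(e^{-2\pi N/(c^2t)}\bigr)\Bigr).
\]
Dividing \eqref{eq:num} by this proves (a).

(b) Put $\delta=\gcd(dh-cj,\,cm)$. The real part of $w$ is $24h'/c'$ with
$c'=cm/\delta$ and $(c',6h')=1$. By Lemma \ref{lem:eta} there is a constant
$K>0$ such that
\[
|\eta(w)|\sim K\,t^{-1/2}e^{-\pi\delta^2/(12c^2Nt)}.
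\]
Together with \eqref{eq:num} this gives the stated bound.

It remains to see that $\delta$ is a proper divisor of $N$. It divides both
$m(dh-cj)+j\cdot cm=Nh$ and $d\cdot cm=Nc$, so it divides $N$. Suppose that
$\delta=N$. From $dm\mid cm$ we get $d\mid c$. From $c\mid N$ and $N\mid dh-cj$
we get $c\mid dh$, hence $c\mid d$. So $d=c$, and $N\mid c(h-j)$ says that
$j\equiv h\pmod m$. This is case (a), which was excluded.
\end{proof}

\section{Relations among $G(z)$, $P(n)$ and $f_{\theta_{N-1}}(z)$}\label{sec:main}

To prove Theorem \ref{mainth} we still need the modularity and the Fourier
expansion of $G$.

\begin{lemma}\label{lem:G}
Let $N=dm$. Then $G_d:=\sum_{j\bmod m}T_{d,j}$ lies in
$M_k(\Gamma_0(N),\chi_N)$, and
\[
G_d(z)=m\,(q;q)_\infty^N\sum_{n\geq0}P\Bigl(mn-\frac{m^2-1}{24}\Bigr)q^{dn}.
\]
\end{lemma}

\begin{proof}
Apply $m\,U(m)$ to both sides of
\[
\frac{\eta^m(mz)}{\eta(z)}
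=(q^m;q^m)_\infty^m\sum_{n\geq0}P\Bigl(n-\frac{m^2-1}{24}\Bigr)q^n .
\]
On the left we use the integers $-24j$ as representatives modulo $m$. The
result is
\[
H(z):=\sum_{j\bmod m}\frac{\eta^m(z)}{\eta((z-24j)/m)}
=m\,(q;q)_\infty^m\sum_{n\geq0}P\Bigl(mn-\frac{m^2-1}{24}\Bigr)q^n,
\]
and $H\in M_{(m-1)/2}(\Gamma_0(m),\chi_m)$ by (B) and (C). Now
\[
G_d(z)=\Bigl(\frac{\eta^d(z)}{\eta(dz)}\Bigr)^mH(dz)
=\frac{(q;q)_\infty^N}{(q^d;q^d)_\infty^m}\,H(dz),
\]
which gives the expansion. By (B) and (C) this product is a modular form on
$\Gamma_0(N)$ of weight $m(d-1)/2+(m-1)/2=k$ and character
$\chi_d^m\chi_m=\chi_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
For $N=1$ we have $b=0$ by \eqref{eq:andrews}, so let $N\geq5$.

\smallskip
\emph{Part} i). By \eqref{eq:andrews}, \eqref{eq:main}, (A) and
Lemma \ref{lem:G},
\[
(q;q)_\infty^N\sum_{n\geq0}b(n)q^n=f(z)-G(z)\in M_k(\Gamma_0(N),\chi_N).
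\]
Let $c\mid N$, $(h,c)=1$ and $z=24h/c+it$. Exactly one term of $G$ falls under
case (a) of Proposition \ref{prop:T}, so $t^kG(z)\to cg^N/\sqrt N$. By
Proposition \ref{prop:theta}, $t^kf(z)$ has the same limit. Hence $f-G$ is a
cusp form by \eqref{eq:crit}. In particular $b(0)=0$ and $C=f-G$.

\smallskip
\emph{Part} ii). The lattice $L$ has $N(N-1)$ vectors with $|x|^2=2$, so
\eqref{eq:andrews} gives $c\phi_N(1)=N^2$. If $N\geq13$, then
$N-(N^2-1)/24\leq6$, and $P(6)=11$. Therefore
\[
b(1)=N^2-N\,P\Bigl(N-\frac{N^2-1}{24}\Bigr)\geq N(N-11)>0,
\]
and $C\neq0$.

Now let $N\in\{5,7,11\}$, and put
\[
\rho=e^{-2\pi/(Nt)},\qquad s=\frac{N^2-1}{24}=\frac{k(N+1)}{12}\leq k.
\]
We use \eqref{eq:f0} and Proposition \ref{prop:T} with $c=1$ and $h=0$. As $N$
is prime, $\delta=1$ in case (b), and so
\[
t^kC(it)=O(\rho^k)+O(\rho^N)+O(\rho^s)=O(\rho^s).
\]
The expansion $w^{-k}C(-1/w)$ of $C$ at the cusp $0$ is a power series in the
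local parameter $e(w/N)$, which equals $\rho$ at $w=i/t$. Thus $C$ has order at
least $s$ at $0$. It has order at least $1$ at $\infty$ by part i). By the
valence formula, the orders of a nonzero form of weight $k$ on $\Gamma_0(N)$ add
up to $k(N+1)/12=s$. Hence $C=0$.

\smallskip
\emph{Part} iii). Let $N\geq13$, and suppose that only finitely many $b(n)$ are
nonzero. Then
\[
F(z):=\frac{C(z)}{\eta^N(z)}=\sum_{n\geq1}b(n)\,e\bigl((n-N/24)z\bigr)
\]
extends to an entire function of $z$. By part ii) we can choose $z_0\in\hh$ with
$F(z_0)\neq0$. The points $z_\ell=z_0/(\ell Nz_0+1)$, $\ell\in\nn$, are
$\Gamma_0(N)$-equivalent to $z_0$ and tend to $0$. Since $C$ has weight $k$ and
$\eta^{24}$ has weight $12$,
\begin{equation}\label{eq:half}
|F(z_\ell)|=|\ell Nz_0+1|^{k-N/2}\,|F(z_0)|=|z_\ell/z_0|^{1/2}\,|F(z_0)|.
\end{equation}
Letting $\ell\to\infty$ gives $F(0)=0$. As $F$ is entire, it follows that
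$F(z_\ell)=O(|z_\ell|)$, which contradicts \eqref{eq:half}.
\end{proof}

\end{document}
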